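\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\supp}{supp}

\title{Vector Equilibrium Problems for Muttalib--Borodin Ensembles\\ with Arbitrary Real Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars showed that the equilibrium problem of the Muttalib--Borodin ensemble with rational parameter $\theta=q/r$ is equivalent to a logarithmic equilibrium problem for $q+r-1$ measures. We extend this to every real $\theta>0$. The new problem is a Nikishin chain closed off by a measure on a tilted ray. It needs at most $\lceil\max(\theta,1/\theta)\rceil+1$ measures, and its interaction matrix is in general not symmetric. We also prove that a weakly admissible minimization problem with a symmetric positive definite matrix is equivalent to the scalar problem, after a power substitution, only for rational $\theta$, and that $q+r-1$ measures are then necessary ($q,r$ coprime). Finally, for every $\theta>0$ and every real analytic external field, the equilibrium measure is supported on finitely many intervals. This answers a question of Kuijlaars.
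\end{abstract}

\section{Introduction and statement of results}

\subsection{The Muttalib--Borodin ensemble}

For $\theta>0$, the ensemble of Muttalib \cite{Mut} and Borodin \cite{Bor} consists of $N$ particles on $[0,\infty)$ with joint density proportional to
\[
\prod_{j<k}(x_k-x_j)\big(x_k^\theta-x_j^\theta\big)\prod_{j=1}^N e^{-NV(x_j)}.
\]
Its behavior for large $N$ is governed by the functional
\begin{equation}\label{MB}
\frac12\iint\log\frac1{|x-y|}\,d\mu(x)d\mu(y)+\frac12\iint\log\frac1{|x^\theta-y^\theta|}\,d\mu(x)d\mu(y)+\int V\,d\mu .
\end{equation}
We call $V\colon[0,\infty)\to\mathbb R\cup\{+\infty\}$ \emph{admissible} if it is lower semicontinuous, finite on a set of positive capacity, and $V(x)-(1+\theta)\log x\to+\infty$ as $x\to\infty$. Then \eqref{MB} has a unique minimizer $\mu_V$ among probability measures on $[0,\infty)$, and $\mu_V$ has compact support \cite{BLTW}.

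We use the notation
\[
U^\nu(z)=\int\log\frac1{|z-y|}\,d\nu(y),\qquad I(\nu,\nu')=\int U^\nu d\nu',\qquad I(\nu)=I(\nu,\nu),
\]
and we let $\mathcal M$ be the class of finite positive measures with $\int\log(1+|z|)\,d\nu<\infty$ and $I(\nu)<\infty$. Write $\theta=q/r$ with $q,r>0$. Let $\nu_V$ be the image of $\mu_V$ under $x\mapsto x^q$, and put $\widehat V(x)=V(x^{1/q})$. For \emph{real} $j$ we set
\[
\Delta_j=e^{\pi i j}[0,\infty),\qquad m_j=\begin{cases}1-j/r,&j\ge0,\\ 1-|j|/q,&j\le 0.\end{cases}
\]

For integers $q$ and $r$, and continuous $V$ with $V(x)-2q\log x\to+\infty$, Kuijlaars \cite[Theorem~1.2]{Kui} proved that $\nu_V$ is the component $\nu_0$ of the unique minimizer of
\begin{equation}\label{Nik}
\sum_{j=1-q}^{r-1}I(\nu_j)-\sum_{j=1-q}^{r-2}I(\nu_j,\nu_{j+1})+\int\widehat V\,d\nu_0,
\end{equation}
where $\nu_j$ has mass $m_j$ and is supported on $\Delta_j$. This problem underlies the proofs of hard edge universality for $\theta=1/2$ in \cite{KM} and for $1/\theta\in\mathbb N$ in \cite{Mol}, and a variant occurs in \cite{CK}. A second line of work \cite{CR,WZ,Wang} keeps the scalar problem and uses functions analytic in a sector. It has reached all real $\theta$ for one-cut regular fields \cite{Wang}. To our knowledge, no logarithmic vector equilibrium problem has been found for any irrational $\theta$.

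The purpose of this paper is to give such a problem for all $\theta>0$, and to determine when it can be an unconstrained minimization problem like \eqref{Nik}.

\subsection{Result for real $\theta$}

Let $q,r\ge1$ be real numbers with $\theta=q/r$, and put
\[
n=\lceil r\rceil-1,\qquad n'=\lceil q\rceil-1,\qquad \mathcal J=\{-n',\dots,n\}\cup\{1-q,\ r-1\}.
\]
For a vector of measures $(\nu_j)_{j\in\mathcal J}$ we define the total potentials
\begin{equation}\label{W}
\begin{aligned}
W_0&=2U^{\nu_0}-U^{\nu_{-1}}-U^{\nu_1}+\widehat V,\\
W_j&=2U^{\nu_j}-U^{\nu_{j-1}}-U^{\nu_{j+1}},&& j\in\mathbb Z\setminus\{0\},\ -n'<j<n,\\
W_n=W_{r-1}&=U^{\nu_n}+U^{\nu_{r-1}}-U^{\nu_{n-1}},&&\text{if } r>1,\\
W_{-n'}=W_{1-q}&=U^{\nu_{-n'}}+U^{\nu_{1-q}}-U^{\nu_{1-n'}},&&\text{if } q>1.
\end{aligned}
\end{equation}
Here $\nu_1=0$ if $r=1$, and $\nu_{-1}=0$ if $q=1$. As usual, q.e.\ means outside a set of zero capacity, and $\Bal$ denotes balayage.

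\begin{Theorem}\label{thm1}
Let $\theta=q/r$ with real $q,r\ge1$, and let $V$ be admissible. There is exactly one vector $(\nu_j^*)_{j\in\mathcal J}$ that satisfies, for every $j\in\mathcal J$,
\begin{enumerate}\itemsep=0pt
\item[$i)$] $\supp(\nu_j)\subset\Delta_j$,
\item[$ii)$] $\nu_j(\Delta_j)=m_j$,
\item[$iii)$] $\nu_j\in\mathcal M$, and
\item[$iv)$] for some constant $\ell_j$, $W_j\ge\ell_j$ q.e.\ on $\Delta_j$, with equality $\nu_j$-a.e.
\end{enumerate}
It has the following properties.
\begin{enumerate}
\item[\rm(a)] $\nu_0^*=\nu_V$.
\item[\rm(b)] For $j>0$ the density of $\nu_j^*$ at the point $e^{\pi ij}x$, $x>0$, is
\[
\frac{\sin(\pi j/r)}{\pi r x}\int\frac{(xy)^{1/r}\,d\nu_V(y)}{x^{2/r}-2(xy)^{1/r}\cos(\pi j/r)+y^{2/r}} .
\]
For $j<0$ the density is given by this expression with $|j|$ and $q$ in place of $j$ and $r$.
\item[\rm(c)] It is the unique minimizer of
\begin{equation}\label{E}
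\frac12\sum_{j=-n'}^{n-1}I(\nu_j-\nu_{j+1})+\frac12I(\nu_n,\nu_{r-1})+\frac12I(\nu_{-n'},\nu_{1-q})+\int\widehat V\,d\nu_0
\end{equation}
among the vectors that satisfy $i)$--$iii)$ and the linear constraints
\begin{equation}\label{constr}
\begin{aligned}
\nu_n+\nu_{r-1}&=\Bal(\nu_{n-1},\Delta_n\cup\Delta_{r-1})&&\text{if } r\notin\mathbb N,\\
\nu_{-n'}+\nu_{1-q}&=\Bal(\nu_{1-n'},\Delta_{-n'}\cup\Delta_{1-q})&&\text{if } q\notin\mathbb N.
\end{aligned}
\end{equation}
\end{enumerate}
\end{Theorem}

If $q$ and $r$ are integers, then $n=r-1$ and $n'=q-1$, there are no constraints, and \eqref{E} equals \eqref{Nik}. So Theorem~\ref{thm1} contains the theorem of Kuijlaars.

The choice $\min(q,r)=1$ is available for every $\theta$ and gives at most $\lceil\max(\theta,1/\theta)\rceil+1$ measures. For $\frac12<\theta<1$, for example, there are three measures, of masses $1$, $1-\theta$, $\theta$, on the rays with arguments $0$, $\pi$, $\pi/\theta-\pi$. The interaction matrix in \eqref{W} is then
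\[
\begin{pmatrix}2&-1&0\\-1&1&1\\-1&1&1\end{pmatrix}.
\]
For $\theta=99/100$ these three measures replace the $198$ measures of \eqref{Nik}.

\subsection{Result for positive definite interaction}

The matrix above is not symmetric. One would like to know if another choice of sets and coefficients gives an unconstrained minimization problem for irrational $\theta$. We answer this for the whole class of weakly admissible problems of Hardy and Kuijlaars \cite{HK}, see Section~\ref{sec21}.

Consider the following data, none of which may depend on $V$: an exponent $q>0$, closed sets $\Sigma_0=[0,\infty)$ and $\Sigma_1,\dots,\Sigma_{d-1}\subset\mathbb C$, a symmetric positive definite matrix $(c_{ij})_{i,j=0}^{d-1}$, arbitrary masses $m_j>0$ with $m_0=1$, and lower semicontinuous fields $Q_j$ on $\Sigma_j$. We assume that $Q_0$ is finite, and that for $j\geq 1$ the field $Q_j$ is finite on a set of positive capacity and satisfies the growth condition \eqref{growth}. We call the data a \emph{minimization model of size $d$} for $\theta$ if the following holds. For every continuous admissible $V$ such that $Q_0+\widehat V$ satisfies \eqref{growth}, the minimizer of
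\begin{equation}\label{J}
J(\vec\nu)=\sum_{i,j=0}^{d-1}c_{ij}I(\nu_i,\nu_j)+\sum_{j=0}^{d-1}\int Q_j\,d\nu_j+\int\widehat V\,d\nu_0
\end{equation}
over measures $\nu_j$ of mass $m_j$ on $\Sigma_j$ has $\nu_0=\nu_V$. The sets $\Sigma_j$ may overlap, and no regularity or symmetry is required of them.

\begin{Theorem}\label{thm2}
A minimization model for $\theta$ exists if and only if $\theta$ is rational. In every such model, $q$ and $r=q/\theta$ are integers and
\[
d\ge q+r-\gcd(q,r).
\]
In particular, if $\theta=q_0/r_0$ in lowest terms, then the least possible size is $q_0+r_0-1$.
\end{Theorem}

Thus \eqref{Nik} is optimal within this class, both in the range of $\theta$ and in the number of measures. Theorem~\ref{thm2} makes no claim about substitutions other than powers, or about problems with upper constraints.

The theorems are proved in Sections~\ref{sec3} and~\ref{sec4}. In Section~\ref{sec5} we settle the question about the support of $\mu_V$ that was left open in \cite[Section~5]{Kui}.

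\section{Preliminaries}

\subsection{Vector equilibrium problems}\label{sec21}

The growth condition of \cite{HK} on a field $Q_j$ is that
\begin{equation}\label{growth}
\widetilde Q_j(z)=Q_j(z)-\Big(\sum_i c_{ji}m_i\Big)\log\big(1+|z|^2\big)\quad\text{is bounded from below on }\Sigma_j .
\end{equation}
The functional \eqref{J} is extended to all vectors of measures by replacing $Q_j$ with $\widetilde Q_j$, and the logarithmic kernel with the spherical kernel $\log\big(\sqrt{1+|x|^2}\sqrt{1+|y|^2}/|x-y|\big)$. Its value is $+\infty$ if some component has infinite spherical energy. The extended functional has a unique minimizer, at which it is finite \cite[Corollary~2.7]{HK}.

A \emph{charge} is a difference of two positive measures with equal masses and finite spherical energies. For charges we use $U$ and $I$ also for the spherical potential and energy. When the ordinary ones exist, the energies agree and the potentials differ by a constant. Mutual energies of measures of finite energy are finite, and $I(\xi)>0$ for every charge $\xi\ne0$, see \cite{HK}.

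\subsection{Variational conditions}

For measures on a ray and $\rho>0$ we put
\[
U_\rho^\nu(x)=\int\log\frac1{\big||x|^{1/\rho}-|y|^{1/\rho}\big|}\,d\nu(y),\qquad I_\rho(\nu,\nu')=\int U^\nu_\rho\,d\nu',\qquad K=\tfrac12(I_q+I_r).
\]
For $0<a\le1$ and $x,y\ge0$ we have $a|x-y|(1+x+y)^{a-1}\le|x^a-y^a|\le|x-y|^a$. Hence power maps preserve $\mathcal M$ and the sets of zero capacity. In particular, $I_\rho(\nu-\nu')>0$ for distinct $\nu,\nu'\in\mathcal M$ of equal mass on a ray.

The measure $\nu_V$ minimizes $K(\nu)+\int\widehat V d\nu$. By \cite[Proposition~2.2 and Corollary~2.5]{BLTW} it belongs to $\mathcal M$, and there is a constant $\ell$ such that $\nu=\nu_V$ satisfies
\begin{equation}\label{EL}
U_q^\nu+U_r^\nu+\widehat V\ge\ell\quad\text{q.e.\ on }[0,\infty),\quad\text{with equality $\nu$-a.e.}
\end{equation}
Moreover, the left-hand side is at most $\ell$ everywhere on $\supp(\nu_V)$. Conversely, a probability measure $\nu\in\mathcal M$ that satisfies \eqref{EL} is equal to $\nu_V$, because
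\[
K(\nu_V)-K(\nu)+\int\widehat V\,d(\nu_V-\nu)=\int\big(U_q^\nu+U_r^\nu+\widehat V\big)\,d(\nu_V-\nu)+K(\nu_V-\nu)\ge0 .
\]
The same standard argument gives the next lemma.

\begin{Lemma}\label{uniq}
Let $\lambda=\sum\lambda_i$ and $\lambda'=\sum\lambda_i'$ be finite sums, where $\lambda_i,\lambda_i'\in\mathcal M$ have equal masses and are supported on a closed set $S_i$. Let $\nu\in\mathcal M$. Suppose that for each $i$ we have $U^{\lambda'}=U^\nu$ q.e.\ on $S_i$, and $U^\lambda-U^\nu\ge\ell_i$ q.e.\ on $S_i$ with equality $\lambda_i$-a.e. Then $\lambda=\lambda'$.
\end{Lemma}

\begin{proof}
We have $I(\lambda-\lambda')=\sum_i\int(U^\lambda-U^\nu)\,d(\lambda_i-\lambda_i')\le0$.
\end{proof}

\subsection{Balayage and the Mellin transform}

Through $s=\log|z|$, we identify a measure on a ray that has no mass at $0$ with a measure on $\mathbb R$. Convolutions refer to this variable, and $\hat\nu(t)=\int e^{its}d\nu(s)$. For $0<\alpha<\rho$ let
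\begin{equation}\label{p}
p_{\alpha,\rho}(s)=\frac1{2\pi\rho}\,\frac{\sin(\pi\alpha/\rho)}{\cosh(s/\rho)-\cos(\pi\alpha/\rho)},\qquad\text{so that}\qquad \hat p_{\alpha,\rho}(t)=\frac{\sinh\pi(\rho-\alpha)t}{\sinh\pi\rho t}.
\end{equation}
This is the Poisson kernel of one side of a strip of width $\pi\rho$, seen from the distance $\pi\alpha$, see \cite{Wid}. Its integral is $1-\alpha/\rho$.

\begin{Lemma}\label{bal}
Let $\nu\in\mathcal M$ be supported on $\Delta_k$. Then $p_{\alpha,\rho}*\nu$, placed on any ray, belongs to $\mathcal M$. For $\rho>1$, let $\nu'=p_{1,\rho}*\nu$ be placed on $\Delta_{k+1}$.
\begin{enumerate}
\item[\rm(a)] If $\rho\le2$ and $\nu''=p_{\rho-1,\rho}*\nu$ is placed on $\Delta_{k+\rho-1}$, then $\nu'+\nu''=\Bal(\nu,\Delta_{k+1}\cup\Delta_{k+\rho-1})$, and $U^{\nu'}+U^{\nu''}=U^\nu$ on both rays, away from $0$.
\item[\rm(b)] For every $\rho>1$ we have $U^\nu-U^{\nu'}=U^\nu_\rho$ on $\Delta_k\setminus\{0\}$.
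\end{enumerate}
\end{Lemma}

For integer $\rho$, part (b) is due to Kuijlaars \cite[Section~3]{Kui}.

\begin{proof}
We may assume that $k=0$ and that $\nu$ has mass one. If $\nu^a$ is the dilation of $\nu$ by $e^a$, then $I(\nu^a,\nu^b)\le\frac12(I(\nu^a)+I(\nu^b))=I(\nu)-\frac12(a+b)$. Since $p_{\alpha,\rho}$ decays exponentially, $p_{\alpha,\rho}*\nu=\int\nu^a p_{\alpha,\rho}(a)\,da$ belongs to $\mathcal M$. By Fubini's theorem it is enough to check (a) and (b) for a point mass at $y>0$.

(a) The logarithm maps the sector $-\pi<\arg w<\pi(\rho-1)$ onto a strip of width $\pi\rho$. Therefore $\nu'+\nu''$ is the harmonic measure of the sector at $y$. For $z\neq0$ on the boundary, $\log(z-w)$ is holomorphic in the sector and has bounded imaginary part. So its real part is the Poisson integral of its boundary values, which is the assertion.

(b) In the upper half-plane consider
\[
h(z)=\log(z-y)-\log\big(z^{1/\rho}-y^{1/\rho}\big),\qquad g(z)=\int\log(z-w)\,d\nu'(w).
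\]
Both have bounded imaginary parts that vanish on $(0,\infty)\setminus\{y\}$. At $z=-ye^s$ we have $\operatorname{Im}h=\pi-\arg(e^{(s+\pi i)/\rho}-1)$. This tends to $0$ as $s\to-\infty$, and its derivative is $\pi p_{1,\rho}(s)$. So it equals $\pi\nu'((z,0))=\operatorname{Im}g$. It follows that $h-g$ is constant. Both functions are $(1-1/\rho)\log z+o(1)$ as $z\to+\infty$, so $h=g$. Now take real parts.
\end{proof}

The case $\rho=2$ of (a) says that balayage onto the opposite ray divides $\hat\nu$ by $\cosh\pi t$.

We also need the Fourier form of the energy, which is familiar from the sinh model \cite{BGK}. If $\xi=f(s)\,ds$ has total mass zero, and $f$ is bounded and decays exponentially, then
\begin{equation}\label{symbol}
I_\rho(\xi)=\int_0^\infty\coth(\pi\rho t)\,|\hat\xi(t)|^2\,\frac{dt}t .
\end{equation}
Indeed, up to terms that depend on one variable only, the kernel is $-\log\sinh(|s-s'|/2\rho)$. The kernel $-\log|s-s'|$ gives $\int_0^\infty|\hat\xi|^2dt/t$, and the product formula for $\sinh$ yields
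\[
\log\frac{\sinh(s/2\rho)}{s/2\rho}=\int_0^\infty(\coth\pi\rho t-1)(1-\cos st)\,\frac{dt}t .
\]

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{An auxiliary result}

\begin{Proposition}\label{chain}
Let $r>1$, and let $\nu_0\in\mathcal M$ be a probability measure on $\Delta_0$. There is exactly one family $(\nu_j)_{j\in\mathcal J,\,j>0}$ that satisfies $i)$--$iv)$ for all $j>0$, namely $\nu_j=p_{j,r}*\nu_0$.
\end{Proposition}

\begin{proof}
Suppose that $i)$--$iii)$ hold. For an integer $0<j<n$, the measures $\nu_{j\pm1}$ are on the ray opposite to $\Delta_j$, and $2m_j=m_{j-1}+m_{j+1}$. By Lemmas~\ref{uniq} and~\ref{bal}, condition $iv)$ for this $j$ is equivalent to $2\nu_j=\Bal(\nu_{j-1}+\nu_{j+1},\Delta_j)$, that is, to
\begin{equation}\label{rec}
2\cosh(\pi t)\,\hat\nu_j=\hat\nu_{j-1}+\hat\nu_{j+1}.
\end{equation}

Next apply Lemma~\ref{bal}(a) to $\nu_{n-1}$ with $\rho=r-n+1\in(1,2]$. The two rays are $\Delta_n$ and $\Delta_{r-1}$. Since $m_{n-1}=\rho/r$, the masses of $\nu'$ and $\nu''$ are $(\rho-1)/r=m_n$ and $1/r=m_{r-1}$. By Lemma~\ref{uniq}, conditions $iv)$ for $j=n$ and $j=r-1$ are together equivalent to
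\begin{equation}\label{end}
\hat\nu_n=\frac{\sinh\pi(r-n)t}{\sinh\pi(r-n+1)t}\,\hat\nu_{n-1},\qquad
\hat\nu_{r-1}=\frac{\sinh\pi t}{\sinh\pi(r-n+1)t}\,\hat\nu_{n-1}.
\end{equation}
If $r$ is an integer, these two equations coincide.

Fix $t\neq0$. The equations \eqref{end} say that $\hat\nu_j(t)/\sinh\pi(r-j)t$ takes the same value for $j=n-1$, $n$ and $r-1$. The sequence $\sinh\pi(r-j)t$ solves the recurrence \eqref{rec}. By downward induction, \eqref{rec} and \eqref{end} hold if and only if this quotient takes the same value for all $j\ge0$. By \eqref{p}, this means that $\nu_j=p_{j,r}*\nu_0$. These measures do satisfy $i)$--$iii)$, by Lemma~\ref{bal}.
\end{proof}

\subsection{Completion of the proof}

Proposition~\ref{chain} also applies to the negative indices, after reflection in the real axis and with $q$ in place of $r$. So the conditions for $j\ne0$ determine all measures in terms of $\nu_0$. For these measures, Lemma~\ref{bal}(b) gives
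\[
W_0=\big(U^{\nu_0}-U^{\nu_{-1}}\big)+\big(U^{\nu_0}-U^{\nu_1}\big)+\widehat V=U_q^{\nu_0}+U_r^{\nu_0}+\widehat V\qquad\text{on }(0,\infty).
\]
This remains true if $q=1$ or $r=1$. Thus condition $iv)$ for $j=0$ is \eqref{EL}, which holds if and only if $\nu_0=\nu_V$. We have proved existence, uniqueness and (a). Part (b) is the formula $\nu_j^*=p_{j,r}*\nu_V$ in the variable $x=e^s$.

We turn to (c). If $r\notin\mathbb N$, the constraint \eqref{constr} expresses $\nu_n$ and $\nu_{r-1}$ in terms of $\nu_{n-1}$ as in \eqref{end}, and the vector $(\nu_j^*)$ satisfies it. With $\rho=r-n+1$, the two parts of Lemma~\ref{bal} give
\[
I(\nu_{n-1}-\nu_n)+I(\nu_n,\nu_{r-1})=I(\nu_{n-1})-I(\nu_{n-1},\nu_n)=I_\rho(\nu_{n-1}).
\]
We use this to eliminate $\nu_n$ and $\nu_{r-1}$ from \eqref{E}, and we do the same at the other end if $q\notin\mathbb N$. The quadratic part of the resulting functional consists of the terms $\frac12I(\nu_j-\nu_{j+1})$ for consecutive remaining measures, and one term $\frac12I$ or $\frac12I_\rho$ at each end. It is therefore positive on non-zero differences of competing vectors. The first variation with respect to a remaining measure $\nu_j$ is $W_j$; for $j=n-1$ we use here that $U_\rho^{\nu_{n-1}}=U^{\nu_{n-1}}-U^{\nu_n}$ on $\Delta_{n-1}\setminus\{0\}$.

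Expand the functional around $(\nu_j^*)$. The linear term is $\sum_j\int W_j^*\,d(\nu_j-\nu_j^*)$, which is non-negative by $iv)$. The quadratic term is positive unless the two vectors agree. This proves (c).\qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}

For integers $q$ and $r$, conditions $iv)$ are the variational conditions of \eqref{Nik}. By convexity they identify the minimizer of the extended functional as well, as in \cite[Section~2]{Kui}. So \eqref{Nik} is a minimization model of size $q+r-1$.

From now on we fix an arbitrary minimization model and put $r=q/\theta$. We first express $K$ through an orthogonal projection. We then transport this expression back and forth between the two real half-lines. Each step lowers the exponents in the expansion of the symbol by one, and a non-integer exponent eventually contradicts positivity.

\subsection{Linearization}

Let $H^1$ be the real Sobolev space on the Riemann sphere. We always use quasi-continuous representatives. Let $\mathcal H$ be $H^1$ modulo constants, with the inner product $\langle u,u'\rangle=\frac1{2\pi}\int_{\mathbb C}\nabla u\cdot\nabla u'$. We use the following classical facts, see for example \cite[Chapters~1 and~2]{FOT}. The space $H^1$ is closed under truncation and under products of bounded functions. If $\nu$ has finite spherical energy, then $H^1$ maps continuously into $L^1(\nu)$. If $\xi$ is a charge, then
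\[
U^\xi\in\mathcal H,\qquad\langle U^\xi,u\rangle=\int u\,d\xi,\qquad\|U^\xi\|^2=I(\xi).
\]

Choose a basis $v_0,\dots,v_{d-1}$ of Euclidean $\mathbb R^d$ with $v_i\cdot v_j=c_{ij}$. For a vector of charges $\vec\eta$ we put $[\vec\eta\,]=\sum_jU^{\eta_j}v_j\in\mathcal H^d$, so that $\sum c_{ij}I(\eta_i,\eta_j)=\|[\vec\eta\,]\|^2$. For $k\in\mathbb Z$, let $B_k$ be the segment of $\Delta_k$ on which $|s|\le1$. Let $\mathcal D_k$ be the space of charges on $B_k$ with a bounded density with respect to $ds$.

\begin{Proposition}\label{lin}
There are measures $\nu_1,\dots,\nu_{d-1}$ of finite spherical energy such that the orthogonal projection $\Pi$ of $\mathcal H^d$ onto
\[
\mathcal W=\{u\in\mathcal H^d:\ u\cdot v_j\text{ is constant $\nu_j$-a.e.\ for }j=1,\dots,d-1\}
\]
satisfies $\|\Pi(U^\xi v_0)\|^2=K(\xi)$ for all $\xi\in\mathcal D_0$.
\end{Proposition}

The proof is in the spirit of the sensitivity analysis of variational inequalities \cite{Mig}.

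\begin{proof}
Let $\sigma=\frac12ds$ on $B_0$. For $\delta\in\mathcal D_0$ whose density has supremum norm $\|\delta\|_\infty<\frac12$, put
\[
\widehat V_\delta=G-U_q^{\sigma+\delta}-U_r^{\sigma+\delta}.
\]
Here $G\ge0$ is continuous, vanishes on $B_0$, and grows so fast that the model applies to these fields. By \eqref{EL}, the scalar minimizer is $\sigma+\delta$. Let $J_\delta$ be the corresponding functional \eqref{J} and $\vec\nu(\delta)$ its minimizer. Then
\begin{equation}\label{shift}
\nu_0(\delta)=\sigma+\delta,\qquad J_{\delta'}(\vec\nu)=J_\delta(\vec\nu)-2K(\delta'-\delta,\nu_0).
\end{equation}
Since $J_\delta$ is quadratic along segments, $J_\delta(\vec\nu(\delta'))\ge J_\delta(\vec\nu(\delta))+\|[\vec\nu(\delta')-\vec\nu(\delta)]\|^2$. We add the same inequality with $\delta$ and $\delta'$ interchanged, and obtain from \eqref{shift} that
\begin{equation}\label{Lip}
\|[\vec\nu(\delta')-\vec\nu(\delta)]\|^2\le K(\delta'-\delta).
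\end{equation}

Let $\mathcal W_\delta$ and $\Pi_\delta$ be defined by the measures $\nu_j(\delta)$, and let $\xi\in\mathcal D_0$. By \eqref{shift}, the function $\varepsilon\mapsto\min J_{\delta+\varepsilon\xi}$ is concave near $0$ and has the supergradient $-2K(\xi,\sigma+\delta+\varepsilon\xi)$. It is therefore a quadratic polynomial with leading coefficient $-K(\xi)$. Take $\eta_0=\xi$ and, for $j\ge1$, $\eta_j=f_j\nu_j(\delta)$ with $f_j$ bounded and of mean zero. For small $\varepsilon$ we test $J_{\delta\pm\varepsilon\xi}$ with $\vec\nu(\delta)\pm\varepsilon\vec\eta$ and add the results. This gives
\[
-2\varepsilon^2K(\xi)\le2\varepsilon^2\|[\vec\eta\,]\|^2-4\varepsilon^2K(\xi).
\]
The elements $\sum_{j\ge1}U^{\eta_j}v_j$ are dense in $\mathcal W_\delta^\perp$, and so
\begin{equation}\label{lower}
K(\xi)\le\|\Pi_\delta(U^\xi v_0)\|^2 .
\end{equation}

We prove the reverse inequality for a generic $\delta$. Let $(\xi_k)$ be a sequence that is dense in $\mathcal D_0$ in the energy norm. Take $\varepsilon_k>0$ with $\sum\varepsilon_k\|\xi_k\|_\infty<\frac12$, and let $\delta=\sum a_k\varepsilon_k\xi_k$ with $a\in(-1,1)^{\mathbb N}$. By \eqref{Lip}, the map $a\mapsto[\vec\nu(\delta)-\vec\nu(0)]$ is continuous, and Lipschitz in each variable. Lipschitz curves in a Hilbert space are differentiable almost everywhere. By Fubini's theorem we can fix $a$ such that all partial derivatives exist at $a$.

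For $\xi=\xi_k$, the derivative of $[\vec\nu(\delta+\varepsilon\xi)-\vec\nu(\delta)]$ at $\varepsilon=0$ has the form $U^\xi v_0+\sum_{j\ge1}h_jv_j$ with $h_j\in\mathcal H$. Its squared norm is at most $K(\xi)$ by \eqref{Lip}. Suppose that $u\in H^1$ is non-negative and vanishes $\nu_j(\delta)$-a.e. Then $\varepsilon\mapsto\int u\,d\nu_j(\delta+\varepsilon\xi)$ has a minimum at $0$, so $\langle h_j,u\rangle=0$. By taking positive and negative parts, we see that $h_j$ is orthogonal to every function that is constant $\nu_j(\delta)$-a.e. Hence $h_jv_j\in\mathcal W_\delta^\perp$, and equality holds in \eqref{lower} for every $\xi_k$. Both sides of \eqref{lower} are continuous in the energy norm, by \eqref{symbol}. The proposition follows with $\nu_j=\nu_j(\delta)$.
\end{proof}

\subsection{Passing to the opposite half-line}

We keep $\nu_j$, $\mathcal W$ and $\Pi$ fixed. Let $v\in\mathbb R^d$, and let $Z$ be a continuous real function on $(0,\infty)$ with $|Z(t)|\le C\coth\pi t$. We say that \emph{$v$ has symbol $Z$ on $\Delta_k$} if
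\[
\|\Pi(U^\xi v)\|^2=\int_0^\infty Z(t)\,|\hat\xi(t)|^2\,\frac{dt}t\qquad\text{for all }\xi\in\mathcal D_k .
\]
Let $P_k$ be the orthogonal projection of $\mathbb R^d$ onto
\[
E_k=\{v_j:\ j\ge1,\ \supp(\nu_j)\not\subset\Delta_{k+1}\}^\perp .
\]
It depends only on the parity of $k$.

\begin{Proposition}\label{strip}
Suppose that $v$ has symbol $Z$ on $\Delta_k$, and that $Z(t)=c+O(e^{-2\pi\lambda t})$ as $t\to\infty$, where $0<\lambda\le1$.
\begin{enumerate}
\item[\rm(a)] We have $Z(t)\le c\coth\pi t$ for all $t>0$.
\item[\rm(b)] If $\lambda=1$, then $c=|P_kv|^2$, and $P_kv$ has symbol $\cosh^2(\pi t)\,\big(Z(t)-c\tanh\pi t\big)$ on $\Delta_{k+1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $k=0$. Put $\gamma(t)=c\coth\pi t-Z(t)$, which is $O(1/t)$ at $0$ and $O(e^{-2\pi\lambda t})$ at infinity. Fix a smooth function $\chi$ with compact support in $\mathbb C\setminus\Delta_1$ that equals $1$ on $B_0$.

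\medskip\noindent\emph{Step 1: a subset of $B_0$.} Start with $A=B_0$ and $S=\varnothing$, and go through $j=1,\dots,d-1$. If every function in $H^1$ that vanishes $\nu_j$-a.e.\ also vanishes Lebesgue-a.e.\ on $A$, add $j$ to $S$. Otherwise, truncation gives $w_j\in H^1$ with $0\le w_j\le1$ that vanishes $\nu_j$-a.e.\ and is positive on a subset of $A$ of positive length. In that case replace $A$ by this subset.

At the end, $A$ has positive length. The function $w=\prod_{j\notin S}w_j\in H^1$ is positive on $A$ and vanishes $\nu_j$-a.e.\ for each $j\ge 1$ outside $S$. Let $\mathcal D_A$ consist of the charges in $\mathcal D_0$ that are carried by $A$. For $\xi\in\mathcal D_A$ and $j\in S$ we have $U^\xi v_j\perp\mathcal W$. If $v'$ is the projection of $v$ onto $\{v_j:j\in S\}^\perp$, then
\begin{equation}\label{vv}
\Pi(U^\xi v)=\Pi(U^\xi v'),\qquad\xi\in\mathcal D_A .
\end{equation}

\noindent\emph{Step 2: $c=|v'|^2$.} Take a sequence $(\xi_i)$ in $\mathcal D_A$ that is orthonormal for $I$. Since $\hat\xi_i(t)=\langle U^{\xi_i},(e^{its}-1)\chi\rangle$, we have $\hat\xi_i(t)\to0$ and $|\hat\xi_i(t)|\le Ct$. By \eqref{vv}, \eqref{symbol} and dominated convergence,
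\[
|v'|^2\ge\|\Pi(U^{\xi_i}v')\|^2=c-\int_0^\infty\gamma\,|\hat\xi_i|^2\frac{dt}t\longrightarrow c .
\]
So $0\le c\le|v'|^2$.

For the other inequality, write $z=e^{s+i\varphi}$ with $|\varphi|\le\pi$. Take $g,h\in C_c^\infty(-1,1)$ with $\int w^2h^2>0$, where integrals are over $B_0$ with respect to $ds$. Put
\[
\xi_\tau=\tau^{-1}\big(g(s)\sin\tau s\big)'ds\in\mathcal D_0,\qquad u_\tau=w\,h(s)\cos(\tau s)\,e^{-\tau|\varphi|}\,v' .
\]
By the choice of $w$ and $v'$, we have $u_\tau\in\mathcal W$. As $\tau\to\infty$,
\[
\tau\|\Pi(U^{\xi_\tau}v)\|^2\to\frac{\pi c}2\int g^2,\qquad
\frac{\|u_\tau\|^2}\tau\to\frac{|v'|^2}{2\pi}\int w^2h^2,\qquad
\langle U^{\xi_\tau}v,u_\tau\rangle\to\frac{|v'|^2}2\int whg .
\]
The first limit follows from Plancherel's theorem, because $|\hat\xi_\tau(t)|=\frac t{2\tau}|\hat g(t+\tau)-\hat g(t-\tau)|$. For the second, note that $|\nabla(\cos(\tau s)e^{-\tau|\varphi|})|=\tau e^{-\tau|\varphi|}$ in the coordinates $(s,\varphi)$. The term containing $\nabla(wh)$ stays bounded in $L^2$, and the trace of $wh$ on a ray depends continuously on $\varphi$ in $L^2(ds)$. The third limit is the Riemann--Lebesgue lemma. Now the Cauchy--Schwarz inequality gives
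\[
|v'|^4\Big(\int whg\Big)^2\le c\,|v'|^2\int g^2\int w^2h^2 .
\]
Letting $g\to wh$ in $L^2$, we find $|v'|^2\le c$.

\medskip\noindent\emph{Step 3: proof of} (a). By Step 2 and \eqref{vv},
\begin{equation}\label{rest}
\|(1-\Pi)(U^\xi v')\|^2=\int_0^\infty\gamma\,|\hat\xi|^2\frac{dt}t,\qquad\xi\in\mathcal D_A .
\end{equation}
Let $\omega\ge0$ be a continuous weight that is $O(1/t)$ at $0$ and $O(e^{-2\pi\lambda t})$ at infinity. Let $L_\omega$ be the complex space $L^2((0,\infty),\omega\,dt/t)$, regarded as a real Hilbert space, and put $e_s(t)=e^{its}-1$. For $m\ge1$ and $0<b<\pi\lambda$ we have $t^m/m!\le b^{-m}(e^{bt}-1)$, and $e^{bt}-1\in L_\omega$. Hence $s\mapsto e_s\in L_\omega$ is real analytic, with radius of convergence at least $\pi\lambda$ at every point.

We claim that
\begin{equation}\label{dense}
\{\hat\xi:\ \xi\in\mathcal D_A\}\quad\text{is dense in }L_\omega .
\end{equation}
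Suppose that $f$ is orthogonal to this set. Since $\hat\xi=\int e_s\,d\xi(s)$, the analytic function $s\mapsto\langle e_s,f\rangle$ is constant a.e.\ on $A$, and hence constant on $\mathbb R$. Its derivative is $\operatorname{Re}\int_0^\infty ie^{its}\bar f\omega\,dt$, and $\bar f\omega$ is integrable. By uniqueness of Fourier transforms, $f=0$ in $L_\omega$.

Take $\omega=|\gamma|$. Then \eqref{rest} and \eqref{dense} show that $\int\gamma|f|^2dt/t\ge0$ for all $f\in L_{|\gamma|}$. So $\gamma\ge0$, which is (a). They also show that there is a linear isometry $R\colon L_\gamma\to\mathcal W^\perp$ with
\begin{equation}\label{R}
U^\xi v'-R\hat\xi\in\mathcal W,\qquad\xi\in\mathcal D_A .
\end{equation}

\noindent\emph{Step 4: location of the measures.} From now on $\lambda=1$. We show that for $j\ge1$,
\begin{equation}\label{loc}
v'\cdot v_j\ne0\quad\Longrightarrow\quad\supp(\nu_j)\subset\Delta_1 .
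\end{equation}
Let $\psi(\cdot,s)$ be the representative of $(Re_s)\cdot v_j$ with mean zero for $\nu_j$. As a function of $s$ with values in $L^1(\nu_j)$, it is analytic with radius of convergence at least $\pi$. For $\nu_j$-a.e.\ $z$, its Taylor series at all rational points converge in discs of radius $\pi$ and agree on the overlaps. So we may assume that $\psi(z,\cdot)$ is holomorphic in $|\operatorname{Im}s|<\pi$.

We apply \eqref{R} to a countable set of charges whose densities are dense among the functions of mean zero in $L^2(A)$. It follows that for $\nu_j\otimes\nu_j$-a.e.\ pair $(z,z')$, the function
\[
s\mapsto(v'\cdot v_j)\log\frac{|z-e^s|}{|z'-e^s|}+\psi(z,s)-\psi(z',s)
\]
is constant a.e.\ on $A$. If $v'\cdot v_j\neq0$, then the rational function
\[
x\mapsto\frac{(x-z)(x-\bar z)}{(x-z')(x-\bar z')}
\]
agrees on a set of positive length with the exponential of a function holomorphic in $\mathbb C\setminus\Delta_1$. Hence it has no zeros in $\mathbb C\setminus\Delta_1$. Since $\nu_j$ has no atoms, $z'\notin\{z,\bar z\}$ for almost every pair. Thus $z\in\Delta_1$ for $\nu_j$-a.e.\ $z$, which proves \eqref{loc}.

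By \eqref{loc}, we have $v'\in E_0$. If $\supp(\nu_j)\subset\Delta_1$, then the function $\chi$ shows that $j\notin S$. Hence $v-v'\perp E_0$, and we conclude that $v'=P_0v$.

\medskip\noindent\emph{Step 5: proof of} (b). Let $\xi\in\mathcal D_A$ and $\xi'=\Bal(\xi,\Delta_1)$, so that $\hat\xi'=\hat\xi/\cosh\pi t$. The function $U^\xi-U^{\xi'}$ is constant q.e.\ on $\Delta_1$, so $(U^\xi-U^{\xi'})v'\in\mathcal W$ by \eqref{loc}. From \eqref{rest} and \eqref{symbol} we get
\[
\|\Pi(U^{\xi'}v')\|^2=c\,I(\xi')-\int_0^\infty\gamma\,|\hat\xi|^2\frac{dt}t=\int_0^\infty\big(c\coth\pi t-\gamma\cosh^2\pi t\big)|\hat\xi'|^2\frac{dt}t .
\]
The expression in parentheses equals $\cosh^2(\pi t)(Z-c\tanh\pi t)$, and it is $O(\coth\pi t)$ because $\lambda=1$. So the first and last members are continuous in $\xi'$ for the energy norm. By \eqref{dense} with $\omega=\coth\pi t/\cosh^2\pi t$, every charge in $\mathcal D_1$ is a limit of such $\xi'$ in that norm. This proves (b).
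\end{proof}

\subsection{Completion of the proof}

We use the variable $\zeta=e^{-2\pi t}$, in which $\cosh^2\pi t=(1+\zeta)^2/(4\zeta)$ and $\tanh\pi t=(1-\zeta)/(1+\zeta)$. By Proposition~\ref{lin} and \eqref{symbol}, the vector $v_0$ has the symbol
\begin{equation}\label{Z0}
Z_0=\frac{\coth\pi qt+\coth\pi rt}2=\frac1{1-\zeta^q}+\frac1{1-\zeta^r}-1
\end{equation}
on $\Delta_0$. As long as $Z_k=c_k+O(\zeta)$, Proposition~\ref{strip}(b) shows that $c_k=|P_k\cdots P_0v_0|^2$, and that $P_k\cdots P_0v_0$ has the symbol
\begin{equation}\label{Zk}
Z_{k+1}=\frac{(1+\zeta)^2}{4\zeta}\Big(Z_k-c_k\frac{1-\zeta}{1+\zeta}\Big)
\end{equation}
on $\Delta_{k+1}$.

Suppose that $q$ and $r$ are not both integers. Let $\alpha$ be the least non-integer exponent in the expansion of \eqref{Z0}. Then $Z_0$ is a polynomial in $\zeta$ plus $b\zeta^\alpha+o(\zeta^\alpha)$, with $b>0$. We can apply \eqref{Zk} exactly $k=\lfloor\alpha\rfloor$ times, and we arrive at
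\[
Z_k=c_k+4^{-k}b\,\zeta^{\alpha-k}+o\big(\zeta^{\alpha-k}\big),\qquad0<\alpha-k<1 .
\]
But Proposition~\ref{strip}(a) gives $Z_k\le c_k\coth\pi t=c_k+O(\zeta)$. This is a contradiction, so $q$ and $r$ are integers.

Now every $Z_k$ is a rational function of $\zeta$ that is regular at $0$, and \eqref{Zk} applies for all $k$. Put $e=P_0v_0$ and $T=P_0P_1P_0$. Then $c_k=e\cdot T^ke$. Iterating \eqref{Zk}, we obtain the identity of power series
\[
Z_0=\frac{1-\zeta}{1+\zeta}\sum_{k\ge0}c_k\Big(\frac{4\zeta}{(1+\zeta)^2}\Big)^k=(1-\zeta^2)\;e\cdot\big((1+\zeta)^2-4\zeta T\big)^{-1}e .
\]
As is usual for a pair of projections \cite{Hal}, we introduce the orthogonal $d\times d$ matrix $X=(2P_0-1)(2P_1-1)$. On $E_0$ we have $X+X^{-1}=4T-2$. Therefore
\[
Z_0=(1-\zeta^2)\;e\cdot(1-\zeta X)^{-1}\big(1-\zeta X^{-1}\big)^{-1}e .
\]
The spectrum of $X$ is invariant under inversion, so every pole of $Z_0$ is an eigenvalue of $X$. By \eqref{Z0}, all $q$th and all $r$th roots of unity are poles. There is no cancellation, since at a common root $\zeta_0$ the residue is $-\zeta_0(1/q+1/r)$. Hence $d\ge q+r-\gcd(q,r)$. This number equals $\gcd(q,r)(q_0+r_0-1)$, and Theorem~\ref{thm2} follows.\qed

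\section{A final remark}\label{sec5}

For $\theta=1/r$ with $r\in\mathbb N$ and rational $V'$, Kuijlaars \cite[Proposition~5.1]{Kui} showed that the Cauchy transform of $\mu_V$ satisfies an algebraic equation of degree $r+1$, provided that $\supp(\mu_V)$ is a finite union of intervals. He raised the question of whether this assumption can be removed. The difficulty is at the origin, where the results of \cite{DKM} do not apply. The assumption is indeed superfluous.

\begin{Theorem}\label{thm3}
Let $\theta>0$, and let $V$ be admissible and real analytic on $[0,\infty)$. Then $\supp(\mu_V)$ is a finite union of compact intervals.
\end{Theorem}

The proof refines the classical convexity argument that excludes gaps in a support, see \cite[Theorem~IV.1.10]{ST} and \cite{KM}.

\begin{proof}
Write $\mu=\mu_V$ and
\[
F(x)=V(x)-\ell-\int\log|x-y|\,d\mu(y)-\int\log\big|x^\theta-y^\theta\big|\,d\mu(y).
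\]
Then $F\le0$ on the support, and $F\ge0$ q.e.\ and everywhere off the support. A \emph{gap} is an interval $(a,b)$ disjoint from the support, with $a>0$ and both endpoints in the support. By monotone convergence, $F$ is continuous on $[a,b]$, and so $F(a)=F(b)=0$. Since $F\geq 0$ in between, no function $x^{1-\alpha}F'(x)$ can be strictly increasing on a gap.

Assume first that the support accumulates at $0$. We show that there are no gaps near $0$. Let $V(x)=\sum b_kx^k$ near $0$, let $M_\lambda=\int y^{-\lambda}d\mu(y)$, and let $\Lambda=\{0\}\cup\mathbb N\cup\theta\mathbb N$. We claim that if $0<\alpha\in\Lambda$ and $M_\alpha<\infty$, then
\begin{equation}\label{P}
P(x):=F(0)+\sum_{1\le k\le\alpha}\Big(b_k+\frac{M_k}k\Big)x^k+\sum_{1\le k\le\alpha/\theta}\frac{M_{\theta k}}k\,x^{\theta k}\equiv0 .
\end{equation}
To see this, write $F(x)=P(x)+\int E(x/y)\,d\mu(y)+o(x^\alpha)$, where
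\[
E(u)=-\log|1-u|-\sum_{1\le k\le\alpha}\frac{u^k}k-\log\big|1-u^\theta\big|-\sum_{1\le k\le\alpha/\theta}\frac{u^{\theta k}}k .
\]
The functions $u^{-\alpha}\max(-E(u),0)$ and $u^{-\alpha}\int_1^2|E(\tau u)|\,d\tau$ are bounded on $(0,\infty)$ and tend to $0$ as $u\to0$. Since $M_\alpha<\infty$, dominated convergence gives
\[
F(x)\ge P(x)+o(x^\alpha),\qquad\int_1^2F(\tau x)\,d\tau=\int_1^2P(\tau x)\,d\tau+o(x^\alpha).
\]
If the lowest non-zero coefficient of $P$ were positive, then $F(x)>0$ for all small $x>0$, although the support accumulates at $0$. If it were negative, the second relation would contradict $F\ge0$ a.e. This proves \eqref{P}.

If all $M_\lambda$ were finite, \eqref{P} would give $M_k\le k|b_k|\le C^k$, and the support would stay away from $0$. So there is a least $\beta\in\Lambda$ with $M_\beta=\infty$. Let $\alpha\ge0$ be its predecessor in $\Lambda$. Put $k_1=\lfloor\alpha\rfloor+1$ and $k_2=\lfloor\alpha/\theta\rfloor+1$, so that $\beta=\min(k_1,\theta k_2)$. We differentiate $F$ and, if $\alpha>0$, subtract $P'=0$. For small $x$ off the support this gives
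\[
x^{1-\alpha}F'(x)=\sum_{k\ge k_1}kb_kx^{k-\alpha}+\int\Big(\phi_{k_1-\alpha}(x/y)+\theta\,\phi_{k_2-\alpha/\theta}\big((x/y)^\theta\big)\Big)\frac{d\mu(y)}{y^\alpha},
\]
where $\phi_a(u)=u^a/(1-u)$. Both indices lie in $(0,1]$. For such $a$,
\[
u\phi_a'(u)=\frac{u^a\,(a+(1-a)u)}{(1-u)^2}
\]
is positive for $u\ne1$, and at least $au^a$ for $u<1$. Hence there are constants $c,C>0$ with
\[
x\frac d{dx}\big(x^{1-\alpha}F'(x)\big)\ge x^{\beta-\alpha}\Big(c\int_{(x,\infty)}y^{-\beta}d\mu(y)-C\Big).
\]
Since $M_\beta=\infty$, this is positive for small $x$. So there are no gaps near $0$, and the support contains an interval $[0,\varepsilon]$.

If the support does not accumulate at $0$, then it avoids a neighborhood of $0$, since $\mu$ has no atoms. In both cases there is $a>0$ outside the support such that $\supp(\mu)\cap[0,a]$ is empty or an interval. Choose $b>a$ with $\supp(\mu)\subset[0,b]$. If the restriction of $\mu$ to $[a,b]$ is non-zero, then by the variational conditions it is the ordinary logarithmic equilibrium measure of its mass on $[a,b]$ in the field
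\[
V(x)-\int_{[0,a]}\log\big((x-y)(x^\theta-y^\theta)\big)\,d\mu(y)-\int_{[a,b]}\log\frac{x^\theta-y^\theta}{x-y}\,d\mu(y).
\]
This field is real analytic in a neighborhood of $[a,b]$. By \cite{DKM}, the equilibrium measure of a compact interval in such a field is supported on finitely many intervals. The theorem follows.
\end{proof}

\end{document}
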